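\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\mU}{\mathcal U}
\newcommand{\mP}{\mathcal P}
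\newcommand{\mL}{\mathcal L}
\newcommand{\mD}{\mathcal D}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}

\title{Weyl's dimension formula determines the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that complete flag varieties can be recognized from their multigraded Hilbert functions. In every Lie type, a finitely generated unique factorization domain whose graded components have the dimensions of the irreducible representations is the Pl\"ucker algebra of $G/B$. We deduce an analog of the Kobayashi--Ochiai theorem: a $\bQ$-factorial klt variety whose Picard number is the rank of $G$, carrying nef line bundles with Weyl's polynomial as their Hilbert polynomial, is $G/B$. For smooth varieties in type A no assumption on the Picard number is needed. In particular, the flag variety is the only smoothing of the Gelfand--Tsetlin toric variety. The proof extracts from the Hilbert function a system of derivations that satisfy the Serre relations up to lower order terms, and uses them to degenerate the unknown variety to $G/B$.
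\end{abstract}

\maketitle

\section*{Introduction}

The flag variety $F=G/B$ of a complex semisimple group has a very large supply of flat degenerations. Among them are the Gelfand--Tsetlin toric variety (\cite{GL,KM}), the toric varieties of string polytopes (\cite{Ca}) and the PBW degenerations (\cite{Fe,FFFM}). In~\cite{Ma} Makhlin studies the Gr\"obner degenerations lying between the type A flag variety and the Gelfand--Tsetlin toric variety, and shows that each of them can be recovered from a degenerate representation theory. The groups, the algebras and the singularities vary from one construction to the next. What always survives is the multigraded Hilbert function: the component of degree $\la$ of the coordinate ring has the dimension of the irreducible representation $V_\la$. This paper is concerned with the way back.\vspace{2mm}

\centerline{
\begin{minipage}{.85\textwidth}
\emph{\textbf{Main question.} What distinguishes the flag variety among all varieties whose Hilbert function is given by Weyl's formula? In particular, can the Gelfand--Tsetlin toric variety be a degeneration of some other smooth variety?}
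\end{minipage}
}\vspace{2mm}

The second question has content because a toric variety need not determine its smoothing (see~\cite{Al,CI}). For instance, the projective cone over the sextic del Pezzo surface is a toric degeneration both of $SL_3/B$ and of $(\bP^1)^3$.

We give an algebraic and a geometric answer. Let $G$ be simply connected of rank $r$, let $P_+$ be its monoid of dominant weights and let $\mP=\bigoplus_{\la\in P_+}V_\la^*$ be the Pl\"ucker algebra. The algebraic answer is that the distinguishing property is unique factorization.

\begin{customthm}{A}[cf. Theorem~\ref{main}]\label{thma}
Let $R=\bigoplus_{\la\in P_+}R_\la$ be a finitely generated normal graded domain over $\bC$ such that $\dim R_\la=\dim V_\la$ for all $\la$. If $R$ is a unique factorization domain or, more generally, if its divisor class group is torsion, then $R\cong\mP$ as graded algebras.
\end{customthm}

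No group or Lie algebra is assumed to act on $R$. Nor is $R$ assumed to be generated in fundamental degrees, to be Cohen--Macaulay, or to lie in a family with $\mP$. Since $\mP$ is a unique factorization domain, the condition on the class group is also necessary.

For the geometric answer, given line bundles $\mL_1,\ldots,\mL_r$ and a weight $\la=\sum\la_k\om_k$, write $\mL_\la=\bigotimes\mL_k^{\la_k}$.

\begin{customthm}{B}[cf. Theorems~\ref{picard} and~\ref{smooth}]\label{thmb}
Let $X$ be an irreducible complex projective variety with nef line bundles $\mL_1,\ldots,\mL_r$ whose product is ample, and suppose that $\chi(X,\mL_\la)=\dim V_\la$ for all $\la\in P_+$. Assume one of the following.
\begin{enumerate}[label=(\roman*)]
\item $X$ is $\bQ$-factorial, has klt singularities and has Picard number $r$.
\item $G=SL_n$ and $X$ is smooth.
\end{enumerate}
Then there is an isomorphism $X\cong G/B$ taking the $\mL_k$ to the fundamental line bundles.
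\end{customthm}

Part (ii) settles the second half of the main question.

\begin{customthm}{C}[cf. Theorem~\ref{smoothing}]\label{thmc}
Let $G=SL_n$. Every smooth connected subvariety of $\prod_k\bP(\wedge^k\bC^n)$ with the multigraded Hilbert polynomial of $F$ is isomorphic to $F$. Every sufficiently small smooth deformation of the Gelfand--Tsetlin toric variety, or of any of the Gelfand--Tsetlin degenerations of~\cite{Ma}, is isomorphic to $F$.
\end{customthm}

Thus the conifold transition used in~\cite{BCKS} to construct mirrors of complete flag varieties can be reversed in only one way. We have not been able to remove the assumption on the Picard number for smooth varieties outside type A; see Remark~\ref{open}.

Let us compare these statements with earlier ones. Kobayashi and Ochiai~\cite{KO} characterized projective spaces and quadrics by numerical data. Theorem~\ref{thmb} is a counterpart for complete flag varieties, and the first step of its proof (Lemma~\ref{fano}) is their argument. For $SL_3$, part (ii) follows from the classification of del Pezzo threefolds. The closest general result known to us is due to Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski~\cite{OSWW}: a Fano manifold all of whose elementary contractions are \emph{smooth} $\bP^1$-fibrations is a complete flag variety. Weber and Wi\'sniewski~\cite{WW} combined it with the structure of the cohomology ring to show that $G/B$ has no nontrivial smooth Fano degenerations; partial flag varieties are treated in~\cite{HM,Li}. In our situation the cohomology ring is unknown and the variety may be singular. The Hilbert function provides fibrations that are $\bP^1$-bundles over a dense open set, but their fibers may a priori jump, as they do for the Gelfand--Tsetlin toric variety. So~\cite{OSWW} does not apply. We borrow from it the idea of reading a Cartan matrix off the fibrations, but not its results.

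Our method is a degenerate representation theory run in the opposite direction. In~\cite{Fe,Ma} one filters the representations $V_\la$ and recovers a degenerate variety from the associated graded spaces and their Cartan products. We start with the unknown algebra $R$ and construct derivations $\partial_1,\ldots,\partial_r$ of its function field $K$. They generate a filtered algebra $\mD$ that acts on the spaces $\Hom(R_\la,K)$. The first two terms in the asymptotics of the Hilbert series force the symbols of the $\partial_k$ to satisfy the Serre relations. The associated graded modules then turn out to be the genuine representations $V_\la$, so that $\mP$ is a \emph{degeneration of $R$}. Since the flag variety is rigid, this degeneration is trivial. Symbol algebras of distributions spanned by rational curves were used for rigidity problems by Hwang and Mok~\cite{HM}. Bounding the solutions of a differential system by means of weighted jets is a standard technique on filtered manifolds (\cite{Mo,Ne}). Here both are carried out at the generic point, so that singularities cause no difficulty.

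\section{Generalities on algebras with Weyl's Hilbert function}\label{generalities}

Let $G$ be a simply connected complex semisimple group with simple roots $\alpha_1,\ldots,\alpha_r$, fundamental weights $\om_1,\ldots,\om_r$, weight lattice $P$ and $N$ positive roots. The coordinates of a rational weight $\la$ in the basis of fundamental weights are denoted $\la_k$. The Cartan integers are $a_{ij}=(\alpha_j)_i$, and $\rho=\sum\om_k$. For $\la\in P_+$ the dimension of $V_\la$ is the value of Weyl's polynomial
\[
d(\la)=\prod_{\alpha>0}\frac{\langle\la+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.
\]
Recall (see~\cite[\S18, \S21]{Hu}) that $\mU(\fn_-)$ is generated by $f_1,\ldots,f_r$ subject to the Serre relations
\begin{equation}\label{serre}
(\ad f_i)^{1-a_{ij}}f_j=0,\qquad i\ne j,
\end{equation}
and that, as a module generated by its highest weight vector $v_\la$,
\begin{equation}\label{presentation}
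V_\la=\mU(\fn_-)\Big/\sum_k\mU(\fn_-)f_k^{\la_k+1}.
\end{equation}
The multiplication in $\mP=\bigoplus V_\la^*$ is dual to the $\fn_-$-linear maps $V_{\la+\mu}\to V_\la\otimes V_\mu$ taking $v_{\la+\mu}$ to $v_\la\otimes v_\mu$. This algebra is generated by its components of degrees $\om_k$. It is the Cox ring of $F=G/B$ and is a unique factorization domain (see~\cite{ADHL}).

From now on and through Section~\ref{action} we fix a finitely generated normal $P_+$-graded domain $R$ over $\bC$ such that
\begin{enumerate}[label=(\alph*)]
\item $\dim R_\la=d(\la)$ for all $\la\in P_+$;
\item the divisor class group $\Cl(R)$ is torsion.
\end{enumerate}
In particular, $R_0=\bC$ and all units of $R$ are constants.

By a \emph{prime divisor} we mean a homogeneous prime ideal $\fp\subset R$ of height one, and we write $\ord_\fp$ for its valuation. The divisor of a ratio of homogeneous elements involves only such primes. By (b) there are $m>0$ and $g_\fp\in R$ with $\dv g_\fp=m\fp$. The ideal $g_\fp R$ is homogeneous and units are constants, so $g_\fp$ is homogeneous. We put
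\[
\deg\fp=\tfrac1m\deg g_\fp
\]
and extend this to divisors by linearity. Then $\deg\dv s=\deg s$ for every nonzero homogeneous $s$. The degree of a prime divisor is nonzero and has nonnegative coordinates, hence \emph{an effective divisor of degree zero is zero}.

Choose an index $k$ and consider
\[
A=\bigoplus_{\la_k=0}R_\la,\qquad M_n=\bigoplus_{\la_k=n}R_\la.
\]
We write $A_k$ for $A$ when the index needs to be shown. Being the ring of invariants of a one-dimensional torus, $A$ is a finitely generated normal domain, and each $M_n$ is a finitely generated $A$-module.

\begin{lemma}\label{faces}
A prime divisor $\fp$ satisfies $\fp\cap A\ne0$ if and only if $(\deg\fp)_k=0$. The map $\fp\mapsto\fq=\fp\cap A$ is a bijection from such prime divisors onto the homogeneous height one primes of $A$. Moreover, $\fq=\sqrt{g_\fp A}$ and $\fp=\sqrt{\fq R}$.
\end{lemma}
\begin{proof}
If $\fp$ contains a nonzero homogeneous $a\in A$, then $\deg a-\deg\fp$ has nonnegative coordinates, so $(\deg\fp)_k=0$. Conversely, if $(\deg\fp)_k=0$, then $g_\fp\in A$. We have $\fp=\sqrt{g_\fp R}$ and $g_\fp R\cap A=g_\fp A$. Therefore $\fq=\sqrt{g_\fp A}$, which has height one, and $\fp=\sqrt{\fq R}$.

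Now let $\fq'$ be any homogeneous height one prime of $A$ and let $a\in\fq'$ be nonzero and homogeneous. Up to a constant, some power of $a$ is a product of elements $g_\fp\in A$. One of them lies in $\fq'$, and then $\fq'=\fp\cap A$.
\end{proof}

For $\fq=\fp\cap A$ as above we put $\deg\fq=\deg g_\fp/\ord_\fq(g_\fp)$. A finitely generated $P$-graded torsion $A$-module $T$ has the effective divisor
\[
\dv T=\sum_\fq\operatorname{length}(T_\fq)\,\fq.
\]
Its degree can be read from the Hilbert function. Choose a strictly dominant integral coweight $h$, and for a finitely generated graded $A$-module $T$ and real $t>0$ set
\[
H_T(t)=\sum_\la\dim T_\la\,e^{-t\langle\la,h\rangle}.
\]

\begin{lemma}\label{series}
As $t\to0$, the ratio $H_T(t)/H_A(t)$ tends to the rank of $T$. If $T$ is torsion, then
\[
H_T(t)/H_A(t)=t\,\langle\deg\dv T,h\rangle+O(t^2).
\]
\end{lemma}
\begin{proof}
The order of the pole of $H_T$ at $0$ is the Krull dimension of $T$, and shifting the grading multiplies $H_T$ by $1+O(t)$. The module $T$ has a finite filtration whose quotients are shifts of modules $A/\fq$ with $\fq$ a homogeneous prime. This gives the first claim. It also reduces the second to the case $T=A/\fq$ with $\fq$ of height one, since primes of greater height contribute $O(t^2)$.

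Let $\fq=\sqrt{g_\fp A}$. In such a filtration of $A/g_\fp A$ the prime $\fq$ occurs $\ord_\fq(g_\fp)$ times and all other primes have greater height. It remains to note that $H_{A/g_\fp A}=(1-e^{-t\langle\deg g_\fp,h\rangle})H_A$.
\end{proof}

\section{Fibrations by projective lines}\label{lines}

For every $k$ choose two linearly independent elements $x_k,y_k\in R_{\om_k}$, which is possible because $d(\om_k)\ge2$. In this section $k$ is fixed and we often drop it from the notation.

\begin{lemma}\label{independent}
The elements $x$ and $y$ are algebraically independent over $A$.
\end{lemma}
\begin{proof}
It suffices to consider a relation $\sum_i a_ix^iy^{n-i}=0$ with $a_i\in A$. Let $c\in\bC$. The divisors of $x-cy$ and $y$ are distinct and have the same degree. Hence $\ord_\fp(x-cy)>\ord_\fp(y)$ for some prime divisor $\fp$. The degree of $\fp$ is a positive multiple of $\om_k$, so $\fp\cap A=0$ by Lemma~\ref{faces}. Dividing the relation by $y^n$ and passing to the residue field of $\fp$, we obtain $\sum a_ic^i\in\fp\cap A=0$. This holds for all $c$, so all $a_i$ vanish.
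\end{proof}

Let $T_n$ be the quotient of $M_n$ by the free submodule with basis $x^iy^{n-i}$, $0\le i\le n$. The following proposition is where the simple roots first appear.

\begin{proposition}\label{bundle}
All the $T_n$ are torsion modules, and the divisor $D_k=\dv T_1$ has degree $2\om_k-\alpha_k$. If $\fq$ is a homogeneous height one prime of $A$ and $x',y'$ is a basis of the free $A_\fq$-module $(M_1)_\fq$, then $R\otimes_AA_\fq$ is the polynomial ring $A_\fq[x',y']$.
\end{proposition}
\begin{proof}
The series $H_A$ and $H_{T_n}$ are determined by (a), so they do not change when $R$ is replaced by $\mP$. By Lemma~\ref{series}, applied for all $h$, the rank of $T_n$ and the degree of $\dv T_n$ may be computed for $R=\mP$.

In that case $A$ is the Cox ring of $G/P_k$, where $P_k$ is the minimal parabolic subgroup of $\alpha_k$. The projection $F\to G/P_k$ is the projectivization of a rank two bundle $\mathcal E$, the direct image of $\mL_{\om_k}$. The fiber of $\mathcal E$ has weights $\om_k$ and $\om_k-\alpha_k$, so $\det\mathcal E=\mL_{2\om_k-\alpha_k}$. The module $M_n$ consists of the sections of all twists of $\Sym^n\mathcal E$, and $x,y$ are generically independent sections of $\mathcal E$. Thus $T_n$ is torsion and $\dv T_n$ is $\binom{n+1}2$ times the zero divisor of $x\wedge y$. We conclude that for our algebra $R$, too, $T_n$ is torsion and
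\begin{equation}\label{degTn}
\deg\dv T_n=\binom{n+1}2(2\om_k-\alpha_k).
\end{equation}

Now localize at $\fq$. The module $(M_1)_\fq$ is torsion-free of rank two over a discrete valuation ring, so it is free. We have inclusions of free modules of rank $n+1$:
\[
\Sym^n(A_\fq x\oplus A_\fq y)\subset\Sym^n(M_1)_\fq\subset(M_n)_\fq.
\]
The first inclusion has colength $\binom{n+1}2\operatorname{length}(T_1)_\fq$. Hence the coefficient of $\fq$ in $\dv T_n-\binom{n+1}2D_k$ is the colength of the second inclusion. So this divisor is effective. By~\eqref{degTn} it has degree zero, and therefore it vanishes. Thus the second inclusion is an equality for all $n$ and $\fq$.
\end{proof}

Let $\fq=\fp\cap A$ as in Lemma~\ref{faces}. By the proposition, $\fp$ corresponds to the ideal $\fq A_\fq[x',y']$. In particular, $\ord_\fp$ restricts to $\ord_\fq$ and $\deg\fp=\deg\fq$. We may therefore regard $D_k$ as an effective divisor on $R$, still of degree $2\om_k-\alpha_k$.

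Let $K$ be the field of ratios of homogeneous elements of $R$ of equal degree. Let $K_k\subset K$ be the analogous field for $A_k$, and put $z_k=x_k/y_k$. Denote by $R^{(k)}$ the localization of $R$ at all nonzero homogeneous elements of $A_k$. Since the $T_n$ are graded torsion modules, we have
\begin{equation}\label{localized}
R^{(k)}=K_k[\,y_j^{\pm1},\ j\ne k\,][x_k,y_k],
\end{equation}
a polynomial ring in two variables over a ring of Laurent polynomials. The prime divisors that survive in $R^{(k)}$ are those with $(\deg\fp)_k>0$. Each of them is generated in $R^{(k)}$ by an irreducible binary form in $x_k,y_k$ with coefficients in $K_k$. Considering $g_\fp$, we see that this form has degree $(\deg\fp)_k$.

It follows from~\eqref{localized} that $K=K_k(z_k)$. We define
\[
\partial_k=\partial/\partial z_k,
\]
a derivation of $K$ with kernel $K_k$. Writing $y^\la=\prod_jy_j^{\la_j}$, we see from~\eqref{localized} that for $s\in R_\la$ the function $s/y^\la$ is a polynomial in $z_k$ over $K_k$ of degree at most $\la_k$. Consequently,
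\begin{equation}\label{kills}
\partial_k^{\la_k+1}(s/y^\la)=0\qquad\text{for all }s\in R_\la.
\end{equation}

The poles of $\partial_k$ are bounded by $D_k$.

\begin{lemma}\label{poles}
If $\fp$ is a prime divisor and $\varphi\in K$ satisfies $\ord_\fp\varphi\ge0$, then $\ord_\fp(\partial_k\varphi)\ge-\ord_\fp D_k$.
\end{lemma}
\begin{proof}
Let $\widehat K=\Frac A$. The derivation $\partial_k$ is the restriction to $K$ of the derivation $\partial/\partial z$ of $\widehat K(z)$ over $\widehat K$.

Suppose that $\fp\cap A=0$. Then $\ord_\fp$ is trivial on $\widehat K$, so it defines a point of the projective line over $\widehat K$. The vector field $\partial/\partial z$ is regular on the whole projective line and preserves the local ring of this point.

Suppose that $\fp\cap A=\fq\ne0$, and take $x',y'$ as in Proposition~\ref{bundle}. Write $x=ax'+by'$ and $y=cx'+ey'$ with coefficients in $A_\fq$. Then $\ord_\fq(ae-bc)=\ord_\fp D_k$. With $z'=x'/y'$ we have
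\[
\frac\partial{\partial z}=\frac{(cz'+e)^2}{ae-bc}\,\frac\partial{\partial z'}.
\]
The valuation ring of $\ord_\fp$ in $\widehat K(z')$ is the localization of $A_\fq[z']$ at $\fq A_\fq[z']$. It is preserved by $\partial/\partial z'$, and the claim follows.
\end{proof}

\section{The Serre relations}\label{relations}

We now look at how the different derivations interact. Geometrically, the next proposition says that along a general line of the $i$th fibration, the direction of the $j$th fibration traces a rational curve of degree at most $-a_{ij}$.

\begin{proposition}\label{key}
For $i\ne j$ there is a nonzero $g\in K$ such that
\[
(\ad\partial_i)^{1-a_{ij}}(g\partial_j)\in K\partial_i.
\]
\end{proposition}
\begin{proof}
Put $m=-a_{ij}$. The $i$th coordinate of $\deg D_j=2\om_j-\alpha_j$ is $m$. By the description of the prime divisors of $R^{(i)}$, there is a binary form $w\in K_i[x_i,y_i]$ of degree $m$ such that $\ord_\fp w=\ord_\fp D_j$ for all prime divisors $\fp$ surviving in $R^{(i)}$.

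Let $\varphi\in K_i$ be nonzero. It is a unit of $R^{(i)}$. Lemma~\ref{poles} shows that $w\,\partial_j\varphi$ has nonnegative order at all these $\fp$. As $w\,\partial_j\varphi$ is a ratio of homogeneous elements and $R^{(i)}$ is normal, it lies in $R^{(i)}$. It has degree $m\om_i$, so by~\eqref{localized} it is a binary form of degree $m$ over $K_i$.

Set $g=w/y_i^m$. We have shown that $g\partial_j$ maps $K_i$ into the space of polynomials in $z_i$ over $K_i$ of degree at most $m$. For any derivation $\eta$ of $K$ and any $\varphi\in K_i$ one has $[\partial_i,\eta]\varphi=\partial_i(\eta\varphi)$. Therefore
\[
\big((\ad\partial_i)^{m+1}(g\partial_j)\big)\varphi=\partial_i^{m+1}(g\,\partial_j\varphi)=0\qquad\text{for all }\varphi\in K_i.
\]
A derivation of $K_i(z_i)$ that vanishes on $K_i$ is a multiple of $\partial_i$.
\end{proof}

\begin{proposition}\label{constants}
The only elements of $K$ annihilated by all the $\partial_k$ are the complex numbers.
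\end{proposition}
\begin{proof}
Let $\varphi\ne0$ lie in every $K_k$. If $\ord_\fp\varphi\ne0$, then $\fp\cap A_k\neq0$ for every $k$. Lemma~\ref{faces} then gives $\deg\fp=0$, which is impossible. Hence $\varphi$ is a unit of $R$.
\end{proof}

\begin{example}\label{sl3}
Let $G=SL_3$ and $R=\mP$, with Pl\"ucker variables subject to
\[
X_1X_{2,3}-X_2X_{1,3}+X_3X_{1,2}=0.
\]
Take $(x_1,y_1)=(X_2,X_1)$ and $(x_2,y_2)=(X_{1,3},X_{1,2})$. Then $A_1=\bC[X_{1,2},X_{1,3},X_{2,3}]$, and for $k=1$ the module $T_1$ is generated by $X_3$ with annihilator $(X_{1,2})$. So $D_1=\dv X_{1,2}$, which has degree $\om_2=2\om_1-\alpha_1$. With $u=X_3/X_1$ we have
\[
K=\bC(z_1,z_2,u),\qquad K_1=\bC(z_2,z_1z_2-u),\qquad K_2=\bC(z_1,u).
\]
In the coordinates $z_1,z_2,u$ our derivations are
\[
\partial_1=\frac\partial{\partial z_1}+z_2\frac\partial{\partial u},\qquad\partial_2=\frac\partial{\partial z_2},
\]
and they generate the Heisenberg algebra $\fn_-$.

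Now take the Gelfand--Tsetlin degeneration, given by $X_1X_{2,3}-X_2X_{1,3}=0$. This ring is normal and satisfies (a), but its class group is $\bZ$. The nonconstant function $X_2/X_1=X_{2,3}/X_{1,3}$ lies in both $K_1$ and $K_2$, so the conclusion of Proposition~\ref{constants} fails.
\end{example}

\section{Recovering the representations}\label{action}

Let $\mD$ be the algebra of $\bC$-linear operators on $K$ generated by the $\partial_k$ and by multiplications by elements of $K$. Let $\mD_m$ be the left $K$-span of all products of at most $m$ of the $\partial_k$. The Leibniz rule gives $\mD_m\mD_{m'}\subset\mD_{m+m'}$ and $[\mD_m,K]\subset\mD_{m-1}$. So $\gr\mD$ is an algebra over the central subfield $K$, generated by the symbols $\bar\partial_k\in\mD_1/\mD_0$. Note that this is not the filtration by order: a commutator $[\partial_i,\partial_j]$ is only required to lie in $\mD_2$.

\begin{proposition}\label{symbols}
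There is a surjective homomorphism $K\otimes\mU(\fn_-)\to\gr\mD$ taking $f_k$ to $\bar\partial_k$.
\end{proposition}
\begin{proof}
The operator in Proposition~\ref{key} lies in $\mD_{2-a_{ij}}$, and its symbol in this degree is $g\,(\ad\bar\partial_i)^{1-a_{ij}}\bar\partial_j$. It also lies in $\mD_1$. Since $2-a_{ij}\ge2$, the symbol vanishes. Thus the $\bar\partial_k$ satisfy~\eqref{serre}.
\end{proof}

For $\la\in P_+$ consider the $K$-vector space
\[
E_\la=\Hom_\bC(R_\la,K),
\]
on which $\mD$ acts by composition. It contains the element $\varepsilon_\la\colon s\mapsto s/y^\la$. The next lemma is the classical Wronskian criterion (cf.~\cite[Chapter II, \S1]{Kol}).

\begin{lemma}\label{cyclic}
$E_\la=\mD\varepsilon_\la$.
\end{lemma}
\begin{proof}
Let $\varphi_1,\ldots,\varphi_d\in K$ be the images under $\varepsilon_\la$ of a basis of $R_\la$. They are linearly independent over $\bC$. If the $K$-subspace $\mD\varepsilon_\la$ is proper, there are $c_1,\ldots,c_d\in K$, not all zero, such that
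\[
\sum_ic_i\,\theta(\varphi_i)=0\qquad\text{for all }\theta\in\mD.
\]
Choose such a tuple with the fewest nonzero entries, and normalize one entry to be $1$. Applying $\partial_k$ and subtracting the relation for $\partial_k\theta$, we find that the tuple $(\partial_kc_i)$ has the same property and fewer nonzero entries. So it is zero. By Proposition~\ref{constants} all $c_i$ lie in $\bC$, and $\theta=1$ gives a contradiction.
\end{proof}

We filter $E_\la$ by the subspaces $E_{\la,m}=\mD_m\varepsilon_\la$. Then $\gr E_\la$ is a $\gr\mD$-module, and so a $K\otimes\mU(\fn_-)$-module.

\begin{proposition}\label{graded}
There is an isomorphism of $K\otimes\mU(\fn_-)$-modules $K\otimes V_\la\cong\gr E_\la$ taking $v_\la$ to the class of $\varepsilon_\la$.
\end{proposition}
\begin{proof}
The module $\gr E_\la$ is generated by the class of $\varepsilon_\la$. By~\eqref{kills} this class is annihilated by all $f_k^{\la_k+1}$. In view of~\eqref{presentation} we obtain a surjection $K\otimes V_\la\to\gr E_\la$. By Lemma~\ref{cyclic} the filtration is exhaustive, so the target has dimension $\dim R_\la$. By (a) this equals $\dim V_\la$.
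\end{proof}

The space $K\otimes R_\la$ is dual to $E_\la$ over $K$. Let $J^m_\la\subset K\otimes R_\la$ be the annihilator of $E_{\la,m-1}$, where $E_{\la,m}=0$ for $m<0$. This is a finite decreasing filtration.

\begin{proposition}\label{degeneration}
We have $J_\la^mJ_\mu^{m'}\subset J_{\la+\mu}^{m+m'}$, and the associated graded algebra of $K\otimes R$ is isomorphic to $K\otimes\mP$.
\end{proposition}
\begin{proof}
The multiplication of $R$ is dual to a $K$-linear map $\Delta\colon E_{\la+\mu}\to E_\la\otimes_KE_\mu$, and $\Delta\varepsilon_{\la+\mu}=\varepsilon_\la\otimes\varepsilon_\mu$. For a word $\theta$ in the $\partial_k$ the Leibniz rule gives
\[
\Delta(\theta\varepsilon_{\la+\mu})=\sum\theta'\varepsilon_\la\otimes\theta''\varepsilon_\mu,
\]
where the sum runs over all ways of splitting $\theta$ into two complementary subwords. Hence $\Delta$ respects the filtrations, which is the first claim. The same formula shows that, under the isomorphisms of Proposition~\ref{graded}, $\gr\Delta$ is the $\fn_-$-linear map $V_{\la+\mu}\to V_\la\otimes V_\mu$ taking $v_{\la+\mu}$ to $v_\la\otimes v_\mu$, extended to $K$. Its dual is the multiplication in $K\otimes\mP$.
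\end{proof}

We have degenerated $R$ to the Pl\"ucker algebra. It remains to use the rigidity of the flag variety, which we recall in the form we need.

\begin{lemma}\label{rigid}
Let $\mR$ be a commutative $P_+$-graded $K[[t]]$-algebra whose components are free of finite rank, and suppose that $\mR/t\mR\cong K\otimes\mP$. Then $\mR\cong K[[t]]\otimes\mP$.
\end{lemma}
\begin{proof}
By Nakayama's lemma $\mR$ is generated by its components of degrees $\om_k$. So it defines a closed subscheme $\mathcal X$ of a product of $r$ projective spaces over $K[[t]]$. This subscheme is flat and has closed fiber $F_K$. The tautological line bundles of the factors restrict to the fundamental line bundles on $F_K$.

By Bott's theorems~\cite{Bo}, $H^1(F,T_F)=H^1(F,\mO_F)=0$. Hence the formal deformation of $F_K$ and of these line bundles defined by $\mathcal X$ is trivial. By Grothendieck's existence theorem, $\mathcal X\cong F_{K[[t]]}$ compatibly with the line bundles. We obtain a homomorphism of graded algebras
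\[
\mR\to\bigoplus_{\la\in P_+}H^0(\mathcal X,\mL_\la)=K[[t]]\otimes\mP.
\]
It is an isomorphism modulo $t$ in each degree, so it is an isomorphism.
\end{proof}

\begin{theorem}\label{main}
$R$ is isomorphic to $\mP$ as a $P_+$-graded algebra.
\end{theorem}
\begin{proof}
Form the Rees algebra
\[
\bigoplus_{\la\in P_+}\bigoplus_{m\in\bZ}J_\la^m\,t^{-m}\subset(K\otimes R)[t^{\pm1}]
\]
and extend scalars from $K[t]$ to $K[[t]]$. By Proposition~\ref{degeneration}, Lemma~\ref{rigid} applies to the result. Inverting $t$, we find that $R$ and $\mP$ become isomorphic over the field $K((t))$. In particular, $R$ is generated by the $R_{\om_k}$.

Consider the tuples of linear isomorphisms $\mP_{\om_k}\to R_{\om_k}$ that take the defining relations of $\mP$ to zero in $R$. They form a scheme of finite type over $\bC$. It has a $K((t))$-point, so it has a $\bC$-point. This point gives a surjection $\mP\to R$, which is an isomorphism by (a).
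\end{proof}

\begin{remark}\label{partial}
The theorem is special to complete flag varieties. The ring of a quadric of rank five in $\bP^5$ is a unique factorization domain with the Hilbert function of the Grassmannian $\mathrm{Gr}(2,4)$. For some partial flag varieties there are even smooth non-homogeneous degenerations, see~\cite{PP,Li}.
\end{remark}

\section{Polarized varieties}\label{polarized}

In this section and the next, $X$ is an irreducible complex projective variety with klt singularities. It carries nef line bundles $\mL_1,\ldots,\mL_r$ such that $\mL_\rho$ is ample and
\begin{equation}\label{chi}
\chi(X,\mL_\la)=d(\la)
\end{equation}
for all $\la\in P_+$. Both sides are polynomials, so this holds for all $\la\in P$. Let $H$ be the divisor class of $\mL_\rho$. We use the Kawamata--Viehweg vanishing theorem and the basepoint-free, cone and contraction theorems as given in~\cite{KMo}.

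\begin{lemma}\label{fano}
We have $\dim X=N$ and $K_X\sim-2H$. The $\mL_k$ are semiample and numerically independent. The dimension of $H^0(X,\mL_\la)$ equals $d(\la)$ for $\la\in P_+$ and $0$ for $\la\in P\setminus P_+$.
\end{lemma}
\begin{proof}
We have $\chi(X,mH)=d(m\rho)=(m+1)^N$. So $\dim X=N$, and the first two terms of the Riemann--Roch formula give $(K_X+2H)\cdot H^{N-1}=0$. Further, $\chi(X,-2H)=(-1)^N$. Vanishing and Serre duality then give $h^0(X,K_X+2H)=1$. An effective divisor of $H$-degree zero is zero, so $K_X\sim-2H$.

Thus $X$ is a klt Fano variety. Every nef line bundle on it is semiample and has no higher cohomology. This gives the value of $h^0$ for dominant $\la$.

By~\eqref{chi}, the top self-intersection of $\mL_\mu$ is a positive constant times $\prod_{\alpha>0}\langle\mu,\alpha^\vee\rangle$. At $\mu=\rho-\om_k$ only the factor with $\alpha=\alpha_k$ vanishes. Differentiating at this point, we get
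\[
\mL_\la\cdot(\mL_{\rho-\om_k})^{N-1}=c_k\la_k\qquad\text{with }c_k>0.
\]
This proves numerical independence. Since $\mL_{\rho-\om_k}$ is nef, it also shows that $\mL_\la$ has no nonzero sections when $\la_k<0$.
\end{proof}

\begin{theorem}\label{picard}
If $X$ is $\bQ$-factorial and has Picard number $r$, then there is an isomorphism $X\cong G/B$ taking the $\mL_k$ to the fundamental line bundles.
\end{theorem}
\begin{proof}
Let $\widehat X\to X$ be the fiber product of the $\bC^*$-bundles associated with the $\mL_k$, so that
\[
R=\mO(\widehat X)=\bigoplus_{\la\in P}H^0(X,\mL_\la).
\]
This is a normal domain. By Lemma~\ref{fano} it is graded by $P_+$ and satisfies (a). It is finitely generated because the $\mL_k$ are semiample.

Since $\mL_\rho$ is ample, $\widehat X$ is an open subset of $\Spec R$. The two have the same regular functions, so the complement has codimension at least two. Hence
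\[
\Cl(R)=\Cl(\widehat X)=\Cl(X)/\langle\mL_1,\ldots,\mL_r\rangle.
\]
As $H^1(X,\mO_X)=0$, the Picard group of $X$ is finitely generated of rank $r$, and the $\mL_k$ span a subgroup of finite index. Since $X$ is $\bQ$-factorial, $\Cl(R)$ is torsion.

Theorem~\ref{main} now gives $R\cong\mP$. The variety $X$ is recovered as $\operatorname{Proj}\bigoplus_mR_{m\rho}$, and $\mL_k$ as the sheaf of the module $\bigoplus_mR_{\om_k+m\rho}$.
\end{proof}

\section{Smooth varieties in type A}\label{typeA}

We keep the assumptions of Section~\ref{polarized} and suppose in addition that $X$ is smooth. For $J\subset\{1,\ldots,r\}$ let $\pi_J\colon X\to Y_J$ be the morphism with connected fibers defined by the semiample line bundle $\mL_\nu$, where $\nu=\sum_{j\notin J}\om_j$. A curve is contracted by $\pi_J$ if and only if all $\mL_j$ with $j\notin J$ have degree zero on it. Let $d_J$ be Weyl's polynomial for the root subsystem spanned by the $\alpha_j$ with $j\in J$.

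\begin{lemma}\label{fibers}
A general fiber $X_J$ of $\pi_J$, with the line bundles $\mL_j$, $j\in J$, satisfies the assumptions of Section~\ref{polarized} with $d$ replaced by $d_J$.
\end{lemma}
\begin{proof}
The fiber is smooth and connected. The $\mL_j$ with $j\notin J$ are numerically trivial on it, so the product of the others is ample. By adjunction $X_J$ is Fano.

Let $\la$ be a dominant weight supported on $J$. By Kodaira vanishing, $\chi(X_J,\mL_\la)$ is the rank of $(\pi_J)_*\mL_\la$. A power of $\mL_\nu$ is the pullback of an ample line bundle on $Y_J$. So this rank is the limit, over sufficiently divisible $m\to\infty$, of
\[
\frac{h^0(X,\mL_{\la+m\nu})}{h^0(X,\mL_{m\nu})}=\prod_{\alpha>0}\frac{\langle\la+m\nu+\rho,\alpha^\vee\rangle}{\langle m\nu+\rho,\alpha^\vee\rangle}.
\]
The factors with $\langle\nu,\alpha^\vee\rangle>0$ tend to $1$, and the remaining ones multiply to $d_J(\la)$.
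\end{proof}

In particular, a general fiber $C_k$ of $\pi_{\{k\}}$ is a projective line with $\mL_j\cdot C_k=\delta_{jk}$. Let $\mathcal V_k$ be the closure of the family of these fibers in the Chow variety of $X$. Since $H\cdot C_k=1$, all members of $\mathcal V_k$ are irreducible reduced rational curves. Call two points of $X$ \emph{equivalent} if they can be joined by a chain of curves from $\mathcal V_1,\ldots,\mathcal V_r$. We will use three known facts.
\begin{enumerate}[label=(\Roman*)]
\item There are a dense open subset $X^0\subset X$ and a proper surjective morphism $q\colon X^0\to Q$ whose fibers are equivalence classes (\cite[IV.4.16]{Ko}).
\item If all points of $X$ are equivalent, then every curve on $X$ is numerically equivalent to a rational combination of the $C_k$ (\cite[IV.3.13.3]{Ko}).
\item Consider the contraction of an extremal ray of $X$, and let $\ell$ be the least anticanonical degree of a rational curve in this ray. Let $E$ be an irreducible component of the exceptional locus and $\Phi\subset E$ an irreducible component of a nontrivial fiber. Then $\dim E+\dim\Phi\ge\dim X+\ell-1$ (\cite[Theorem 1.1]{Wi}).
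\end{enumerate}

\begin{theorem}\label{smooth}
If $G=SL_n$ and $X$ is smooth, then there is an isomorphism $X\cong G/B$ taking the $\mL_k$ to the fundamental line bundles.
\end{theorem}
\begin{proof}
We use induction on $n$. For $n=2$ the claim follows from Lemma~\ref{fano}, so let $n\ge3$. By (II) and Theorem~\ref{picard} it suffices to show that $Q$ is a point.

First we show that $\dim Q\le1$. Put $J'=\{2,\ldots,n-1\}$ and $J''=\{1,\ldots,n-2\}$. By Lemma~\ref{fibers} and the induction hypothesis, the general fibers $X_{J'}$ and $X_{J''}$ are flag varieties of $SL_{n-1}$. Their standard $\bP^1$-fibrations are restrictions of the maps $\pi_{\{k\}}$. The general fibers of these fibrations, and hence all of their fibers, belong to the families $\mathcal V_k$. So each of $X_{J'}$ and $X_{J''}$ lies in a single equivalence class.

It follows that $q$ factors through a rational map $\bar q\colon Y_{J'}\dashrightarrow Q$, where
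\[
\dim Y_{J'}=\binom n2-\binom{n-1}2=n-1.
\]
The morphism $\pi_{J'}$ is defined by $\mL_1$. On $X_{J''}$ this is the first fundamental line bundle, so $\pi_{J'}(X_{J''})$ has dimension $n-2$. These subvarieties cover a dense subset of $Y_{J'}$, and $\bar q$ is constant on them. Hence $\dim Q\le1$.

Now suppose that $Q$ is a curve, and let $S$ be a general fiber of $q$. It is a divisor on $X$ that is disjoint from, and numerically equivalent to, any other general fiber. Hence $S\cdot C_k=0$ for all $k$, and $S\cdot\Gamma=0$ for every curve $\Gamma\subset S$.

Since $X$ is Fano, its cone of curves is spanned by extremal rays, and $S$ is positive on one of them. Let $\psi$ be the contraction of this ray and let $\Phi$ be an irreducible component of a nontrivial fiber. Then $S$ meets $\Phi$. If $\dim\Phi\ge2$, then $S\cap\Phi$ contains a curve, on which $S$ would have both positive and zero degree. So $\dim\Phi=1$.

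As $K_X\sim-2H$, we have $\ell\ge2$. Then (III) forces $E=X$. Thus a general fiber $\Gamma$ of $\psi$ is a smooth rational curve with $-K_X\cdot\Gamma=2$, that is, $H\cdot\Gamma=1$. The $\mL_j$ are nef line bundles, so one of them, say $\mL_k$, has degree one on $\Gamma$ and all others have degree zero. Therefore $\Gamma$ is contracted by $\pi_{\{k\}}$. Since $\Gamma$ passes through a general point, it is a general fiber $C_k$ of that map. This contradicts $S\cdot\Gamma>0$.
\end{proof}

\begin{remark}
The Hilbert polynomial of the single line bundle $\mL_\rho$ would not be enough. The variety $(\bP^1)^N$ with the polarization $\mO(1,\ldots,1)$ also has Hilbert polynomial $(m+1)^N$. The integrality of the individual $\mL_k$, used at the end of the proof, is what excludes it.
\end{remark}

\begin{remark}\label{open}
We do not know whether Theorem~\ref{smooth} holds for all $G$. Our proof uses the bound $\dim Q\le1$, which reflects the fact that in type A exactly one positive root involves all simple roots. By Theorem~\ref{picard} and (II), a counterexample in another type would have Picard number greater than $r$ and would not be connected by chains of the curves in $\mathcal V_1,\ldots,\mathcal V_r$.
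\end{remark}

\section{Smoothings of Gelfand--Tsetlin degenerations}\label{smoothings}

We return to degenerations. A Gr\"obner degeneration of $\mP$ has the same Hilbert function as $\mP$, so Theorem~\ref{main} has the following consequence in every type.

\begin{cor}
If a Gr\"obner degeneration of $\mP$ is a normal domain that is not isomorphic to $\mP$, then its divisor class group contains an element of infinite order.
\end{cor}

Now let $G=SL_n$ and consider the Pl\"ucker embedding
\[
F\subset\bP=\bP(V_{\om_1})\times\ldots\times\bP(V_{\om_{n-1}}).
\]
The tautological line bundles of the factors restrict to globally generated line bundles $\mL_k$ on any subscheme of $\bP$, and their product is ample. Recall from~\cite[Sections 3 and 6]{Ma} that the \emph{Gelfand--Tsetlin degenerations} $F^S\subset\bP$ are Gr\"obner degenerations of $F$ indexed by the faces of a maximal cone in the tropical flag variety. The interior of the cone gives the normal toric variety of the Gelfand--Tsetlin polytope, and this toric variety is a Gr\"obner degeneration of every $F^S$.

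\begin{theorem}\label{smoothing}
\begin{enumerate}[label=(\roman*)]
\item Every smooth connected subvariety of $\bP$ with the multigraded Hilbert polynomial of $F$ is isomorphic to $F$. Exactly one irreducible component of the corresponding Hilbert scheme contains such subvarieties.
\item Let $\mathcal X\to Z$ be a proper flat morphism of complex spaces whose fiber over $0\in Z$ is isomorphic to a Gelfand--Tsetlin degeneration $F^S$. Then all smooth fibers over a neighborhood of $0$ are isomorphic to $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim of (i) is a case of Theorem~\ref{smooth}. That theorem also identifies the line bundles, so each such subvariety is the image of $F$ under a map given by a tuple of linear endomorphisms of the $V_{\om_k}$. The tuples that define embeddings of $F$ form an open subset of a vector space. Hence the smooth connected subvarieties form an irreducible subset of the Hilbert scheme. This subset is open, which proves the second claim.

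We turn to (ii). On the toric variety, the nef line bundles $\mO$ and $\mL_k$ have no higher cohomology, by Demazure's vanishing theorem. By semicontinuity the same holds on every $F^S$. As $H^1(F^S,\mO)=H^2(F^S,\mO)=0$, the exponential sequence shows that the $\mL_k$ extend to line bundles on $\mathcal X$ after shrinking $Z$. As $H^1(F^S,\mL_k)=0$, their sections extend as well.

After shrinking $Z$ once more, all fibers are connected, the $\mL_k$ are globally generated on them, and $\mL_\rho$ is ample on them. By flatness, $\chi(\mL_\la)=d(\la)$ on every fiber. Theorem~\ref{smooth} therefore applies to each smooth fiber.
\end{proof}

\begin{remark}
The proof of (ii) uses only that the special fiber is a subvariety of $\bP$ with the Hilbert polynomial of $F$ on which $H^1(\mO)$, $H^2(\mO)$ and all $H^1(\mL_k)$ vanish. So it applies to every normal toric Gr\"obner degeneration of $F$ in $\bP$, and to every Gr\"obner degeneration of $F$ that degenerates further to one of these. This includes the weighted PBW degenerations of~\cite{FFFM}. The cone over the sextic del Pezzo surface from the introduction is not of this kind: it has Picard number one, so the two fundamental line bundles of $SL_3/B$ do not extend to it separately.
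\end{remark}

\end{document}
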